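# Affineness without associativity: the Albanese morphism of a variety with a unital multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rittatore proved that an irreducible algebraic monoid with affine unit group is affine. Brion and Rittatore, and then Brion in general, proved that the Albanese morphism of an irreducible algebraic monoid is affine. We show that associativity is not needed. If an integral scheme of finite type over an algebraically closed field has a multiplication with a two-sided neutral element, then it is quasi-projective, and its Albanese morphism is affine and faithfully flat with connected fibres. In particular, such a scheme is affine if it is unirational or quasi-affine. We also obtain Chevalley's structure theorem for connected algebraic loops.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. A *prevariety* is an integral $k$-scheme of finite type, and a *variety* is a separated prevariety. Points are closed points unless stated otherwise.

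An *H-(pre)variety* is a (pre)variety $X$ with a morphism $\mu:X\times X\to X$, $(x,y)\mapsto xy$, and a point $e$ such that
$$ex=xe=x\qquad\text{for all }x\in X .$$
No other identity is assumed. The associative H-varieties are the irreducible algebraic monoids.

Every pointed variety $(X,e)$ has an *Albanese morphism* $\alpha:X\to A$. It is universal among morphisms to abelian varieties that send $e$ to $0$ [Se].

### Previous results

- Renner [Re, Thm. 4.4] proved that quasi-affine irreducible algebraic monoids are affine.
- Rittatore [Ri] proved that an irreducible algebraic monoid with affine unit group is affine.
- The Albanese morphism of an irreducible algebraic monoid is affine, and is in fact a homogeneous fibre bundle. In particular, such monoids are quasi-projective. This is due to Brion and Rittatore for normal monoids [BR], and to Brion in characteristic $0$ [B1] and in general [B2, §3]. It is the strongest extension of Rittatore's theorem known to me.
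- Without associativity, Mumford and Ramanujam proved that a *complete* H-variety is an abelian variety with group law $\mu$ [Mu, §4, Appendix].

### New results

**Theorem A.** *Let $X$ be an H-prevariety.*

1. *$X$ is separated and quasi-projective.*
2. *The Albanese morphism $\alpha:X\to A$ is affine. It is a faithfully flat homomorphism with connected fibres.*
3. *If $X$ is normal (resp. smooth), the scheme-theoretic fibres of $\alpha$ are normal (resp. smooth) affine varieties.*

**Corollary B.** *An H-variety $X$ is affine in each of the following cases:*

- *(a) every morphism from $X$ to an abelian variety is constant, for example if $X$ is unirational;*
- *(b) $X$ is quasi-affine.*

The unit group of an irreducible monoid is open, and a connected affine algebraic group is a rational variety. So (a) contains Rittatore's theorem. Likewise (b) contains Renner's theorem, and Theorem A contains the affineness and quasi-projectivity theorems of [BR, B1, B2]. Their homogeneous bundle structure does not survive without associativity (Example 7.1).

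An *algebraic loop* is a reduced separated $k$-scheme $Q$ of finite type with a unital multiplication such that $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ are automorphisms of $Q\times Q$.

**Corollary C (Chevalley's theorem for loops).** *Every connected algebraic loop has a smooth surjective homomorphism to an abelian variety whose kernel is a smooth connected affine normal subloop.*

To my knowledge, these three statements are new outside the associative and complete cases.

### Method

The proofs for monoids rely on the action of the dense unit group. An H-variety has no such group. We use instead that the translations $r_y:x\mapsto xy$ form an irreducible family of endomorphisms containing the identity.

The key step, Lemma 3.2, says that such a family preserves the property that a section of an ample line bundle has affine non-vanishing locus. It implies that $(x,y)\mapsto(xy,\alpha(y))$ is an affine morphism. The cohomological dimension $\delta$ of $\alpha$ then satisfies $2\delta\le\delta$.

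Passing to the normalization and to the section ring of an ample bundle follows [Ri]. Moving a finite set into an affine open set by a translation is classical for groups. Section 4 adapts Weil's theory of divisorial correspondences [La, Ch. VI], and the use of the Cartier operator in Section 5 is a standard device going back to Cartier and Serre. The Mumford–Ramanujam theorem is used only for the statements on fibres.

## 2. Deformations of the identity

We use the fibrewise criterion for étaleness [EGA, 11.3.10, 17.8.2]. Let $f:Y\to Y'$ be a morphism of schemes of finite type over a noetherian base, with $Y$ flat over the base. Then $f$ is étale at $y$ if the induced morphism of fibres is étale at $y$.

**Lemma 2.1.** *Let $Y$ be a $k$-scheme of finite type, $T$ a prevariety and $t_0\in T$. Let $w:Y\times T\to Y$, $(y,t)\mapsto w_t(y)$, be a morphism with $w_{t_0}=\mathrm{id}$.*

- *(a) For each $y\in Y$, the map $w_t$ is étale at $y$ for all $t$ in a dense open subset of $T$.*
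- *(b) If an open subset $O\subset Y$ is stable under all $w_t$, then so is its complement.*

*Proof.* By the fibrewise criterion, $\Phi=(w,\mathrm{pr}_T):Y\times T\to Y\times T$ is étale along $Y\times\{t_0\}$. Its étale locus is open, which gives (a).

For (b), put $Z=Y\setminus O$. Let $Z_1$ be an irreducible component of $Z$, and let $z\in Z_1$ lie on no other component. The closed set $Z'=\Phi^{-1}(Z_1\times T)$ is contained in $Z\times T$, because $O$ is stable. It has dimension $\dim Z_1+\dim T$ at $(z,t_0)$, because $\Phi$ is étale there. Near that point, $Z\times T$ coincides with the irreducible set $Z_1\times T$. Hence $Z'\supset Z_1\times T$, that is, $w_t(Z_1)\subset Z_1$ for all $t$. ∎

**Proposition 2.2.** *An H-prevariety $X$ is separated, and every finite subset of $X$ lies in an affine open subset. If $X$ is normal, it is quasi-projective.*

*Proof.* Let $x_1,\dots,x_n\in X$. For $t=(a,b_1,\dots,b_n)\in T=X^{n+1}$ put
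$$w_t(x)=(\cdots((ax)b_1)\cdots)b_n .$$
This is the identity for $t=(e,\dots,e)$. Define $z_0=e$ and $z_i=z_{i-1}x_i$, and let $U$ be an affine open neighbourhood of $z_n$.

Fix $i$. If we take $a=z_{i-1}$, $b_j=e$ for $j\le i$, and $b_j=x_j$ for $j>i$, then $w_t(x_i)=z_n$. So the open set $\{t:w_t(x_i)\in U\}$ is nonempty. Since $T$ is irreducible, Lemma 2.1(a) gives a single $t$ such that
$$w_t(x_i)\in U\quad\text{and}\quad w_t\text{ is étale at }x_i,\qquad i=1,\dots,n. \tag{1}$$

Let $E\subset X\times X$ be the reduced closure of the diagonal $\Delta$. Then $\Delta$ is open in $E$. Suppose that $(x_1,x_2)\in E\setminus\Delta$, and apply the construction above with $n=2$. The maps $w_t\times w_t$ preserve $\Delta$, hence $E$, and hence $E\setminus\Delta$ by Lemma 2.1(b). By (1), $E\setminus\Delta$ meets $U\times U$. This is impossible because $U$ is separated. So $X$ is separated.

For general $n$, choose $t$ as in (1), and let $V$ be the étale locus of $w_t:w_t^{-1}(U)\to U$. It contains all the $x_i$. It is separated and quasi-finite over $U$, hence quasi-affine by Zariski's main theorem. So the $x_i$ lie in an affine open subset of $V$.

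Finally, Benoist proved that a normal variety in which every finite subset lies in an affine open subset is quasi-projective [Be, Cor. 2]. ∎

**Lemma 2.3.** *Let $X$ be an H-variety. Then $e$ is a smooth point, and $\alpha:X\to A$ is a faithfully flat homomorphism.*

*Proof.* For general $y$, the map $r_y$ is étale at $e$ and $r_y(e)=y$ is a smooth point. So $e$ is smooth.

A morphism $f$ from a product of two varieties to an abelian variety satisfies $f(x,y)+f(x',y')=f(x,y')+f(x',y)$ [La, II, §1, Thm. 3]. Applied to $\alpha\circ\mu$, this gives
$$\alpha(xy)=\alpha(x)+\alpha(y). \tag{2}$$

The closure $C$ of $\alpha(X)$ is irreducible, contains $0$, and satisfies $C+C\subset C$. By dimension, $a+C=C$ for all $a\in C$. So $C$ is an abelian subvariety, and $C=A$ by universality.

Choose a dense open subset $V\subset\alpha(X)$ of $A$ over which $\alpha$ is flat. Then $A=V+V\subset\alpha(X)$. Given $x\in X$, choose $y$ such that $r_y$ is étale at $x$ and $\alpha(x)+\alpha(y)\in V$. Then $\alpha=\alpha\circ r_y-\alpha(y)$ is flat at $x$. ∎

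## 3. An affineness criterion

For a section $s$ of a line bundle on a scheme $Y$, let $Y_s$ be its non-vanishing locus. The inclusion $Y_s\to Y$ is an affine morphism.

Let $Y$ be a variety with an ample line bundle $L$. Put
$$S=\bigoplus_{n\ge0}H^0(Y,L^n),\qquad N=\bigoplus_{i>0}\ \bigoplus_{n\in\mathbb Z}H^i(Y,L^n),$$
$$I(Y)=\{s\in H^0(Y,L): Y_s\text{ is affine}\}.$$
Then $N$ is an $S$-module. Its support is the set of primes $\mathfrak p\subset S$ with $N_{\mathfrak p}\ne0$. We do not assume that $S$ or $N$ is finitely generated.

**Lemma 3.1.**

- *(a) A section $s\in H^0(Y,L)$ lies in $I(Y)$ if and only if it lies in every $\mathfrak p\in\operatorname{Supp}N$. In particular, $I(Y)$ is a linear subspace.*
- *(b) If $\sigma\in I(Y)\otimes I(Y)\subset H^0(Y\times Y,L\boxtimes L)$, then $(Y\times Y)_\sigma$ is affine.*

*Proof.* (a) The condition on primes means that $N[1/s]=0$, and
$$N[1/s]=\bigoplus_{i>0,\ n\in\mathbb Z}H^i(Y_s,L^n).$$
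This vanishes if $Y_s$ is affine.

Conversely, suppose that it vanishes. Since $L$ is ample, every coherent sheaf on $Y_s$ is a quotient of a finite sum of powers of $L$. By descending induction on $i$, we get $H^i(Y_s,\mathcal F)=0$ for all coherent $\mathcal F$ and all $i>0$. So $Y_s$ is affine by Serre's criterion.

(b) Write $\sigma=\sum_j s_j\otimes s'_j$ with $s_j,s'_j\in I(Y)$. The regular functions $f_j=(s_j\otimes s'_j)/\sigma$ on $(Y\times Y)_\sigma$ have sum $1$. The non-vanishing locus of $f_j$ is $(Y_{s_j}\times Y_{s'_j})_\sigma$, which is affine. Hence $(Y\times Y)_\sigma$ is affine [Ha, Ex. II.2.17]. ∎

**Lemma 3.2.** *Let $Y,L$ be as above, let $T$ be an affine variety, and let $t_0\in T$. Let $g\in\mathcal O(Y\times T)$ be equal to $1$ on $Y\times\{t_0\}$, and put $W=(Y\times T)_g$. Suppose given a morphism $w:W\to Y$ with $w(y,t_0)=y$ for all $y$, and an isomorphism $\theta:w^*L\to \mathrm{pr}_Y^*L|_W$.*

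*Let $s\in I(Y)$ and $\sigma\in H^0(Y,L)\otimes\mathcal O(T)$. If $\sigma|_W$ is a multiple of $\theta(w^*s)$ by a regular function, then $\sigma\in I(Y)\otimes\mathcal O(T)$.*

*Proof.* On $Y\times\{t_0\}$, the map $\theta$ is multiplication by a unit of $\mathcal O(Y)$. Dividing $\theta$ by this unit, we may assume that it is the identity there. By flat base change and localization,
$$\bigoplus_{i>0,\ n\in\mathbb Z}H^i(W,\mathrm{pr}_Y^*L^n)=\bigl(N\otimes\mathcal O(T)\bigr)[1/g].$$

Let $\mathfrak p\in\operatorname{Supp}N$. Choose a class $c\in H^i(Y,L^n)$, $i>0$, with nonzero image in $N_{\mathfrak p}$. Since $N[1/s]=0$, we have $s^mc=0$ for some $m$. Hence the class $\theta^{\otimes n}(w^*c)$ is killed by $\sigma^m$. It restricts to $c$ on $Y\times\{t_0\}$. Multiplying by a large power of $g$, we obtain
$$\tilde c\in N\otimes\mathcal O(T)\qquad\text{with}\qquad \sigma^m\tilde c=0,\quad \tilde c(t_0)=c .$$

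View $\tilde c$ and $\sigma$ as morphisms from $T$ to finite-dimensional subspaces of $N$ and $S$. The set of $t$ such that $\tilde c(t)$ has nonzero image in $N_{\mathfrak p}$ is open and contains $t_0$, so it is dense. For such $t$, the equation $\sigma(t)^m\tilde c(t)=0$ forces $\sigma(t)\in\mathfrak p$. The latter condition is closed in $t$, so it holds for all $t$.

As $\mathfrak p$ was arbitrary, Lemma 3.1(a) gives $\sigma(t)\in I(Y)$ for all $t\in T$. ∎

The *axes* of a product of pointed varieties $(Y,y_0)\times(Z,z_0)$ are $Y\times\{z_0\}$ and $\{y_0\}\times Z$.

**Proposition 3.3.** *Let $X$ be an H-variety and $\pi:X\to A$ a homomorphism to an abelian variety. Suppose that there are an ample line bundle $L$ on $X$ and a line bundle $P$ on $A\times A$, trivial on both axes, such that*
$$\mu^*L\cong(L\boxtimes L)\otimes(\pi\times\pi)^*P. \tag{3}$$
*Then $\pi$ is affine.*

*Proof.* Replacing $L$ and $P$ by powers, we may assume that $X$ is covered by affine open sets $X_s$ with $s\in H^0(X,L)$.

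**Step 1. For each such $s$, the morphism $\pi\times\pi:\mu^{-1}(X_s)\to A\times A$ is affine.**

Let $V\subset A$ be an affine open neighbourhood of $0$, and put $Y=\pi^{-1}(V)$. Then $Y_s=X_s\times_AV$ is affine, so $s|_Y\in I(Y)$. Let $\tau\in H^0(V\times V,P^{-1})$. Using (3), define
$$\sigma=(\pi\times\pi)^*\tau\cdot\mu^*s\ \in\ H^0(Y\times Y,L\boxtimes L)=H^0(Y,L)\otimes H^0(Y,L).$$
We claim that $\sigma\in I(Y)\otimes H^0(Y,L)$.

Since $V\times V$ is affine and $P$ is trivial on $V\times\{0\}$, there is $\tau_0\in H^0(V\times V,P^{-1})$ with no zero on $V\times\{0\}$. The open set
$$\Omega=\{(a,b)\in V\times V:\ \tau_0(a,b)\ne0,\ a+b\in V\}$$
contains $V\times\{0\}$. So there is $g_0\in\mathcal O(V\times V)$ that equals $1$ on $V\times\{0\}$ and vanishes outside $\Omega$.

Let $T\subset Y$ be an affine open neighbourhood of $e$ on which $L$ is trivial, and let $g$ be the pull-back of $g_0$ to $Y\times T$. Then $\mu$ maps $W=(Y\times T)_g$ into $Y$. The section $\tau_0$ and a trivialization of $L|_T$ give an isomorphism $\theta:\mu^*L|_W\to\mathrm{pr}_Y^*L|_W$, and
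$$\sigma|_W=(\pi\times\pi)^*(\tau/\tau_0)\cdot\theta(\mu^*s).$$
By Lemma 3.2, $\sigma|_{Y\times T}\in I(Y)\otimes H^0(T,L)$. The claim follows, because $H^0(Y,L)\to H^0(T,L)$ is injective.

Since $e$ is a two-sided neutral element, the symmetric argument gives $\sigma\in H^0(Y,L)\otimes I(Y)$. Hence $\sigma\in I(Y)\otimes I(Y)$. By Lemma 3.1(b),
$$(Y\times Y)_\sigma=\mu^{-1}(X_s)\cap(\pi\times\pi)^{-1}\bigl((V\times V)_\tau\bigr)$$
is affine. As $V$ and $\tau$ vary, the affine open sets $(V\times V)_\tau$ cover $A\times A$, because any three points of $A$ lie in an affine open set. This proves Step 1.

**Step 2. The morphism $\varphi:X\times X\to X\times A$, $(x,y)\mapsto(xy,\pi(y))$, is affine.**

Define $\psi:X\times A\to A\times A$ by $\psi(x,b)=(\pi(x)-b,b)$, so that $\psi\circ\varphi=\pi\times\pi$. By Step 1, the composite
$$\mu^{-1}(X_s)=\varphi^{-1}(X_s\times A)\longrightarrow X_s\times A\longrightarrow A\times A$$
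is affine. The second arrow is separated, so the first is affine. The sets $X_s\times A$ cover $X\times A$.

**Step 3. Conclusion.**

Let $\delta\le\dim X$ be the largest integer such that $H^\delta(\pi^{-1}(V),\mathcal F)\ne0$ for some affine open $V\subset A$ and some quasi-coherent sheaf $\mathcal F$ on $\pi^{-1}(V)$.

For affine open sets $V,V'\subset A$, the projection $\pi^{-1}(V)\times V'\to\pi^{-1}(V)$ is affine. Hence $R^i(\pi\times\mathrm{id}_A)_*$ vanishes on quasi-coherent sheaves for $i>\delta$. The same holds for $\psi$, which differs from $\pi\times\mathrm{id}_A$ by an automorphism of $A\times A$. By Step 2, it also holds for $\pi\times\pi=\psi\circ\varphi$.

Now choose $V$ and $\mathcal F$ realizing $\delta$, put $Y=\pi^{-1}(V)$, and extend $\mathcal F$ to $X$ by direct image. By the Künneth formula,
$$\Gamma\bigl(V\times V,R^{2\delta}(\pi\times\pi)_*(\mathcal F\boxtimes\mathcal F)\bigr)=H^{2\delta}(Y\times Y,\mathcal F\boxtimes\mathcal F)\supset H^\delta(Y,\mathcal F)^{\otimes2}\neq0 .$$
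So $2\delta\le\delta$, and $\delta=0$. By Serre's criterion, $\pi$ is affine. ∎

## 4. Line bundles on $X\times X$

We now show that (3) can be achieved when $X$ is normal and $\pi=\alpha$. For an abelian variety $B$, let $B^\vee$ be its dual. Let $\mathcal P_B$ be the Poincaré bundle, trivial on both axes, viewed on $B^\vee\times B$ or on $B\times B^\vee$.

**Lemma 4.1.** *Let $Z,T$ be normal varieties and $t_0\in T$. Let $\beta:T\to B$ be a morphism to an abelian variety with $\beta(t_0)=0$, whose image lies in no proper closed subgroup. Let $M$ be a line bundle on $Z\times T$ that is trivial on $Z\times\{t_0\}$.*

*Suppose that $M|_{Z^\circ\times T}\cong(f\times\beta)^*\mathcal P_B$ for a dense open $Z^\circ\subset Z$ and a morphism $f:Z^\circ\to B^\vee$. Then $f$ extends to $Z$, and $M\cong(f\times\beta)^*\mathcal P_B$ on $Z\times T$.*

*Proof.* Let $\Gamma$ be the normalization of the closure of the graph of $f$, with projections $u:\Gamma\to Z$ and $v:\Gamma\to B^\vee$. The morphism $u$ is proper and is an isomorphism over $Z^\circ$. The morphism $(u,v)$ is finite.

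On the normal variety $\Gamma\times T$, the line bundle
$$M'=(u\times\mathrm{id})^*M\otimes(v\times\beta)^*\mathcal P_B^{-1}$$
is trivial on $Z^\circ\times T$. So $M'\cong\mathcal O(D\times T)=\mathrm{pr}_\Gamma^*\mathcal O(D)$ for a Weil divisor $D$ on $\Gamma$. By faithful flatness, $\mathcal O(D)$ is invertible. Restricting to $\Gamma\times\{t_0\}$ shows that it is trivial. Thus $M'$ is trivial.

Suppose that $u$ contracts a complete irreducible curve $C$. The set of $b\in B$ such that $(v\times\mathrm{id})^*\mathcal P_B$ is trivial on $C\times\{b\}$ is a closed subgroup. It contains $\beta(T)$ because $M'$ is trivial, so it equals $B$. By the seesaw theorem, the restriction of $(v\times\mathrm{id})^*\mathcal P_B$ to $C\times B$ is pulled back from $B$. This means that $v$ is constant on $C$, contradicting the finiteness of $(u,v)$.

So $u$ is finite and birational. It is an isomorphism because $Z$ is normal. ∎

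**Proposition 4.2.** *Let $X$ be a normal variety with a smooth point $e$ and Albanese morphism $\alpha:X\to A$. Let $M$ be a line bundle on $X\times X$ that is trivial on both axes. Then $M^d\cong(\alpha\times\alpha)^*P$ for some $d\ge1$ and some line bundle $P$ on $A\times A$ that is trivial on both axes.*

*Proof.* By de Jong's theorem [dJ, Thm. 4.1], there is a proper, surjective, generically finite morphism $\rho:Y\to X$, where $Y$ is open in a smooth projective variety $\overline Y$. Choose $y_0\in\rho^{-1}(e)$, and let $\beta:\overline Y\to B$ be the Albanese morphism of $(\overline Y,y_0)$. Recall that $\beta^*$ identifies $B^\vee$ with $(\operatorname{Pic}^0_{\overline Y})_{\rm red}$.

Put $M_1=(\mathrm{id}\times\rho)^*M$, and let $X^\circ$ be the smooth locus of $X$. Extend $M_1|_{X^\circ\times Y}$ to a line bundle $\overline M$ on the smooth variety $X^\circ\times\overline Y$. Its restriction to $\{e\}\times\overline Y$ is trivial on $Y$. After twisting by the inverse of this restriction, we may assume that $\overline M$ is trivial on $\{e\}\times\overline Y$. It is also trivial on $X^\circ\times\{y_0\}$. Therefore $\overline M\cong(f\times\beta)^*\mathcal P_B$ for a morphism $f:X^\circ\to B^\vee$ with $f(e)=0$.

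By Lemma 4.1, $f$ extends to $X$ and $M_1\cong(f\times\beta)^*\mathcal P_B$. Since $f$ factors through $\alpha$, we obtain
$$M_1\cong(\alpha\times\mathrm{id})^*Q .$$
Here $Q$ is a line bundle on $A\times Y$ that is trivial on $\{0\}\times Y$, and its restrictions $Q_y$ to $A\times\{y\}$ lie in $\operatorname{Pic}^0(A)$.

Let $U\subset X$ be a dense open set over which $\rho$ is finite and flat, of degree $d$. Let $Q'$ be the norm of $Q$ along $A\times\rho^{-1}(U)\to A\times U$. Norms commute with base change. Hence $M^d|_{X\times U}\cong(\alpha\times\mathrm{id})^*Q'$, and $Q'$ is trivial on $\{0\}\times U$. Moreover, for $x\in U$,
$$Q'|_{A\times\{x\}}\cong\bigotimes_{y\in\rho^{-1}(x)}Q_y^{\,m_y}\in\operatorname{Pic}^0(A),$$
where $m_y$ is the length of the fibre at $y$. So there is a morphism $g:U\to A^\vee$ with $M^d|_{X\times U}\cong(\alpha\times g)^*\mathcal P_A$.

Apply Lemma 4.1 again, with the two factors interchanged and with $\alpha$ in the role of $\beta$. It shows that $g$ extends to $X$ and that $M^d\cong(\alpha\times g)^*\mathcal P_A$. Write $g=g(e)+h\circ\alpha$, where $h:A\to A^\vee$ is a homomorphism. Restricting to $X\times\{e\}$ shows that the line bundle represented by $g(e)$ has trivial pull-back to $X$. So $P=(\mathrm{id}\times h)^*\mathcal P_A$ has the required properties. ∎

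**Corollary 4.3.** *The Albanese morphism of a normal H-variety is affine.*

*Proof.* By Proposition 2.2, there is an ample line bundle $L$. The bundle $M=\mu^*L\otimes(L\boxtimes L)^{-1}$ is trivial on both axes. By Lemma 2.3 and Proposition 4.2, a power of $L$ satisfies (3) with $\pi=\alpha$. Apply Proposition 3.3. ∎

## 5. The fibres in the normal case

**Proposition 5.1.** *If $X$ is a normal (resp. smooth) H-variety, then every scheme-theoretic fibre $X_a=\alpha^{-1}(a)$ is a normal (resp. smooth) variety.*

*Proof.* Put $F=k(A)\subset K=k(X)$.

**Step 1. $F$ is algebraically closed in $K$.**

Let $F'$ be the algebraic closure of $F$ in $K$, and let $\eta:A'\to A$ be the normalization of $A$ in $F'$. Since $X$ is normal, $\alpha$ lifts to a dominant morphism $\alpha':X\to A'$.

The field $k(A'\times A')$ is algebraically closed in $k(X\times X)$. Indeed, integral closure commutes with smooth base change. So for every smooth $k$-algebra $C$ that is a domain, $F'\otimes C$ is integrally closed in the normal domain $K\otimes C$. Thus $k(A'\times Z)$ is algebraically closed in $k(X\times Z)$ for every variety $Z$. Apply this to one factor at a time.

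By (2), $(\alpha'\circ\mu)^*F'$ is algebraic over $k(A\times A)$, so it lies in $k(A'\times A')$. Hence $\mu$ descends to a rational map $A'\times A'\dashrightarrow A'$ lifting $(a,b)\mapsto\eta(a)+\eta(b)$. This map is a morphism, because $A'\times A'$ is normal and $\eta$ is finite. It has neutral element $\alpha'(e)$.

By the Mumford–Ramanujam theorem, $A'$ is an abelian variety. So $\alpha'$ factors through $\alpha$, and $F'=F$.

**Step 2. $\alpha$ is smooth at $e$.**

Let $\mathfrak h\subset T_0A$ be the image of $d\alpha_e$. For general $y$, the map $r_y$ is étale at $e$. By (2), the image of $d\alpha_y$ is then the translate of $\mathfrak h$. So the annihilator of $\mathfrak h$ in the space of invariant forms is
$$\Lambda=\{\omega\in H^0(A,\Omega^1_A):\ \alpha^*\omega=0\text{ in }\Omega^1_{K/k}\}.$$
We must show that $\Lambda=0$. This is clear in characteristic $0$.

In characteristic $p$, invariant forms on $A$ are closed. The Cartier operator $\mathcal C$ commutes with pull-back, so it acts $p^{-1}$-linearly on $\Lambda$. If $\Lambda\ne0$, there is therefore a nonzero $\omega\in\Lambda$ with $\mathcal C\omega=0$ or $\mathcal C\omega=\omega$. By Cartier's theorem, $\omega=du$ or $\omega=du/u$, respectively, for some $u\in F$. Then $u\notin F^p$ because $\omega\neq0$, while $u\in K^p$ because $\alpha^*\omega=0$. This contradicts Step 1.

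**Step 3. The fibres are normal (resp. smooth).**

By Step 2, there is a smooth locally closed subvariety $\Sigma\subset X$ through $e$ that is étale over $A$. The morphism
$$X_a\times\Sigma\to A,\qquad (x,y)\mapsto a+\alpha(y),$$
is flat, and $\mu:X_a\times\Sigma\to X$ is a morphism over $A$. The fibre of the source over $a$ contains $X_a\times\{e\}$ as an open subscheme, and there $\mu$ is the identity of $X_a$. By the fibrewise criterion, $X_a\times\Sigma\to X$ is étale along $X_a\times\{e\}$. So $X_a\times\Sigma$ is normal (resp. smooth) at these points. Hence so is $X_a$.

**Step 4. The fibres are connected.**

By Steps 1 and 2, the extension $K/F$ is regular. So the generic fibre of $\alpha$ is geometrically integral, and the fibres over some dense open $V\subset A$ are connected.

Let $E=X\times_AX$. Let $O\subset E$ be the set of pairs lying in the same connected component of a fibre of $\alpha$. For a flat morphism of finite presentation with geometrically reduced fibres and a section, the union of the connected components of fibres that meet the section is open [EGA, 15.6.5]. Applied to $\mathrm{pr}_1:E\to X$ and the diagonal, this shows that $O$ is open.

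The maps $r_y\times r_y$ preserve $E$ and $O$. By Lemma 2.1(b), they preserve $E\setminus O$. But every point of $E$ is sent by some $r_y\times r_y$ to a point over $V$, and such a point lies in $O$. So $O=E$. The fibres are thus connected and normal, hence integral. ∎

## 6. Proof of the main results

**Proof of Theorem A.** By Proposition 2.2, $X$ is separated. By Lemma 2.3, $\alpha$ is a faithfully flat homomorphism. Part 3 follows from Corollary 4.3 and Proposition 5.1. It remains to show that $\alpha$ is affine with connected fibres when $X$ is not assumed normal. Quasi-projectivity then follows, because $A$ is projective.

Let $\nu:\widetilde X\to X$ be the normalization. The dominant morphism $\mu\circ(\nu\times\nu)$ has normal source, so it lifts to a multiplication on $\widetilde X$. Choose $\tilde e\in\nu^{-1}(e)$. Left and right multiplication by $\tilde e$ lift the identity of $X$, so they are the identity. Thus $\widetilde X$ is a normal H-variety and $\nu$ is a homomorphism. The Albanese morphism $\tilde\alpha:\widetilde X\to\widetilde A$ is affine and surjective, with irreducible fibres.

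**Step 1. The set $D=\{\tilde\alpha(u)-\tilde\alpha(v):\nu(u)=\nu(v)\}$ is a finite subgroup of $\widetilde A$.**

It is a subgroup because $\nu$ and $\tilde\alpha$ are homomorphisms. Let $d_i=\tilde\alpha(u_i)-\tilde\alpha(v_i)$, $1\le i\le n$, be distinct elements of $D$, with $\nu(u_i)=\nu(v_i)$. Fix a bracketing of the product $v_1\cdots v_n$, and let $z_i$ be the product obtained by replacing $v_i$ with $u_i$.

All the $z_i$ lie in one fibre of $\nu$. They are distinct, since $\tilde\alpha(z_i)=d_i+\sum_j\tilde\alpha(v_j)$. The fibres of $\nu$ have bounded cardinality, so $n$ is bounded.

**Step 2. There is an isogeny $\lambda:\widetilde A\to B'$, whose kernel has set of points $D$, such that $\lambda\circ\tilde\alpha$ factors through $\nu$.**

Put $B=\widetilde A/D$. Let $\Gamma\subset X\times B$ be the image of $\widetilde X$, with its reduced structure. It is closed because $\nu$ is finite. The projection $\Gamma\to X$ is proper and bijective on points, so it is a finite universal homeomorphism.

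Suppose that $\operatorname{char}k=p>0$. A finite universal homeomorphism $\Gamma\to X$ factors the relative Frobenius morphism $\Gamma\to\Gamma^{(q)}$ for a large power $q$ of $p$ [Ko, Prop. 6.6]. So we may take for $\lambda$ the composite $\widetilde A\to B\to B^{(q)}$.

Suppose that $\operatorname{char}k=0$. We show that $\Gamma\to X$ is an isomorphism, so that we may take $B'=B$. The scheme-theoretic fibres $\Gamma_x\subset B$ are finite local schemes of bounded length. Since $\Gamma$ is stable under the product law of $X\times B$, addition in $B$ maps $\Gamma_x\times\Gamma_y$ into $\Gamma_{xy}$.

Assume that some $\Gamma_x$ has a nonzero tangent vector $\xi$. Adding $n$ copies of $\xi$ gives a morphism
$$\operatorname{Spec}k[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)\longrightarrow\Gamma_z\subset B,$$
where $z$ is an $n$-fold product of $x$. Choose a local function $f$ on $B$ that vanishes at the point of $\Gamma_z$ and has derivative $1$ along the translate of $\xi$. Its pull-back is $\epsilon_1+\dots+\epsilon_n$ plus terms of higher degree. So $f^n$ pulls back to $n!\,\epsilon_1\cdots\epsilon_n\ne0$, and $\Gamma_z$ has length greater than $n$. This is impossible for large $n$.

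Thus all the $\Gamma_x$ are reduced points. By Nakayama's lemma, $\Gamma\to X$ is a closed immersion. It is surjective and $X$ is reduced, so it is an isomorphism.

**Step 3. Conclusion.**

By universality, $\alpha\circ\nu=\kappa\circ\tilde\alpha$ for a homomorphism $\kappa:\widetilde A\to A$. Clearly $\kappa(D)=0$. The morphism $X\to B'$ from Step 2 factors through $\alpha$, so $\lambda$ factors through $\kappa$. Hence $\kappa$ is finite, and its kernel has set of points $D$.

It follows that $\alpha\circ\nu$ is affine. By Chevalley's affineness theorem, a noetherian separated scheme with a finite surjective cover by an affine scheme is affine [Ha, Ex. III.4.2]. So $\alpha$ is affine.

Finally, $\alpha^{-1}(a)$ is the union of the irreducible sets $\nu(\tilde\alpha^{-1}(b))$ for $b\in\kappa^{-1}(a)$. Given $b,b'\in\kappa^{-1}(a)$, write $b-b'=\tilde\alpha(u)-\tilde\alpha(v)$ with $\nu(u)=\nu(v)$. Choose $y\in\widetilde X$ with $\tilde\alpha(uy)=b$. Then $\tilde\alpha(vy)=b'$ and $\nu(uy)=\nu(vy)$. So any two of these irreducible sets meet, and $\alpha^{-1}(a)$ is connected. ∎

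**Proof of Corollary B.** In case (a) we have $A=0$, so $X$ is affine by Theorem A. This covers unirational $X$, because every rational map from a projective space to an abelian variety is constant. In case (b), $\mathcal O_X$ is ample. Apply Proposition 3.3 with $A=0$ and $L=\mathcal O_X$. ∎

**Proof of Corollary C.** The right translations of an algebraic loop are automorphisms of the underlying scheme, and they move $e$ to every point. So a connected algebraic loop is smooth, and hence irreducible. By Theorem A, its Albanese morphism is a faithfully flat homomorphism with smooth connected affine fibres. The kernel of a homomorphism of loops is a normal subloop. ∎

## 7. Examples and sharpness

Every finite-dimensional unital algebra, associative or not, is an H-variety. So is the quadric of octonions of norm one. The next example, based on Jouanolou's device [Jo], has no monoid structure at all.

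**Example 7.1 (an affine H-variety with nontrivial Albanese variety).** Let $A\subset\mathbb P^n$ be a nonzero abelian variety. Let $J$ be the variety of idempotent endomorphisms of $k^{n+1}$ of rank one whose image is a point of $A$. Then $J$ is affine, and the projection $\pi:J\to A$ is a torsor under a vector bundle. Choose $e\in\pi^{-1}(0)$.

Pull this torsor back along $J\times J\to A$, $(x,y)\mapsto\pi(x)+\pi(y)$. Since $J\times J$ is affine, the pull-back is isomorphic to a vector bundle, and every section over a closed subscheme extends. The identity maps of the two axes define a section over their union. Any extension of it is a multiplication on $J$ with neutral element $e$.

An irreducible affine monoid is rational, so $J$ has no monoid structure. A connected algebraic group acting on $J$ acts through an affine quotient, so each of its orbits lies in a fibre of the Albanese morphism. Thus the homogeneous bundle structure of [BR, B1, B2] does not extend to H-varieties.

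**Example 7.2 (the hypotheses are needed).** A one-sided neutral element is not enough, as the law $xy=x$ on $\mathbb P^1$ shows. Irreducibility cannot be weakened to connectedness, even for monoids. Following [Ri, §3], glue the multiplicative monoid $\mathbb A^1$ at $0$ to a copy of $\mathbb P^1$ with zero multiplication, but let $\mathbb A^1$ act trivially on it. Explicitly, on $(\mathbb A^1\times\{0\})\cup(\{0\}\times\mathbb P^1)$, use the usual product on the first component, let the first component act as the identity on the second, and prescribe a product on the second. This last step would force $0$ to be a neutral element of $\mathbb P^1$, which Corollary B forbids. So the gluing must be omitted, and the construction yields only the disconnected monoid $\mathbb A^1\sqcup\mathbb P^1$. It shows that irreducibility cannot simply be dropped. Contrary to what the gluing suggests, it does not settle the connected reducible case, about which no claim is proved here.

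**Example 7.3 (the obstruction is not topological).** The space $\mathbb C^2\setminus\{0\}$ is a Lie group, namely the group of nonzero quaternions. By Corollary B, the variety $\mathbb A^2\setminus\{0\}$ has no algebraic multiplication with a neutral element.
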